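# A Short Analysis of the Offloading Probability in NOMA-Assisted Mobile Edge Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Fan and Poor determined the probability that a strong user, transmitting by non-orthogonal multiple access (NOMA), finishes offloading its task within the time slot of a weak user. Their central result is a two-term expansion of this probability at high signal-to-noise ratio (SNR). This paper proves the full expansion, with an error term, from one area bound, one Taylor estimate and the Gamma integral. The proof needs no closed-form expression, infinite series or case distinction. Short proofs are also given for the exact formula, the low-SNR limit and the energy results. Three statements that are incorrect as printed are corrected.

## I. Introduction

NOMA lets several users share one resource block, whereas orthogonal multiple access (OMA) gives each user its own. This suits mobile edge computing (MEC), where users send tasks to nearby servers and pay for the transmission in delay and energy.

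Ding, Fan and Poor [1] analyzed this combination for the $m$-th and $n$-th weakest of $M$ Rayleigh-fading users, with $m<n$. No statement in [1] is labelled a theorem. Its main result is taken here to be the characterization, in Lemmas 1–3, of the probability $\mathrm P_n$ that user $n$ finishes within the slot of user $m$. The difficult part is Lemma 2, the high-SNR expansion. It is obtained in [1] by expanding a closed form into two infinite series, cancelling their low-order terms with binomial identities as in [2], and treating four parity cases.

Later studies consider partial offloading [3], imperfect channel knowledge [4] and adaptive decoding orders [5], [6]. They concern different events, and the author knows of no other proof of the expansion.

The method used here is classical. It is Laplace's method in the form underlying Watson's lemma [7], and the one estimate needed is proved below. The principle that high-SNR performance is governed by the fading density near the origin was developed by Wang and Giannakis [8]. In the NOMA literature, Taylor expansion under the integral, with the binomial factor kept intact, is used for an outage probability in [9, Appendix C]. The contributions are the following.

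- **Main result.** The high-SNR expansion is proved for all $m<n\le M$ and every power ratio, with both terms and a remainder estimate. The key observation is that the ordering of the two gains can be ignored in the defining integral, because it matters only inside a square of side $O(1/\mathrm{SNR})$.
- **Remaining results.** The exact formula, the low-SNR limit and the energy results each follow in a few lines. In particular, the downlink decay rate follows from two inclusions of events.
- **Corrections.** The exact formula in [1] lacks a factor. Its low-SNR claim fails when the strong user has the smaller power, and its error-floor claim fails at one boundary value. The correct statements are proved here.

Results are numbered as in [1]. All comparisons refer to its arXiv version, and none of its results is assumed.

## II. System Model

The model is that of [1], with $M$ users and $K$ servers, each having one antenna.

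**Assumption 1:** *Every task is offloaded, and only the time and energy spent on offloading are counted.*

**Assumption 2:** *Before ordering, the channel power gains are independent exponential variables of mean one.*

Fix $1\le m<n\le M$, and let $X$ and $Y$ be the $m$-th and $n$-th smallest of $M$ gains. Sums over $p$ run from $0$ to $n-1-m$, and sums over $l$ from $0$ to $m-1$. Write $k=M-m-p\ge1$ and
$$
c_{mn}=\frac{M!}{(m-1)!(n-1-m)!(M-n)!},\quad 
c_p=(-1)^{n-1-m-p}\binom{n-1-m}{p},\quad 
c_l=(-1)^l\binom{m-1}{l}.
$$

The only results quoted are the textbook densities of order statistics [10, Ch. 2]. On $0<x<y$, the density of $(X,Y)$ is
$$
f(x,y)=c_{mn}(1-e^{-x})^{m-1}e^{-x}(e^{-x}-e^{-y})^{n-1-m}e^{-(M-n+1)y}. \tag{1}
$$
Throughout, $f$ denotes this expression on the *whole* quadrant $x,y\ge0$. There $|f(x,y)|\le c_{mn}x^{m-1}$, and expanding $(e^{-x}-e^{-y})^{n-1-m}$ gives
$$
\int_z^\infty f(x,y)\,dy=c_{mn}(1-e^{-x})^{m-1}\sum_p\frac{c_p}{k}\,e^{-(p+1)x-kz},\qquad x,z\ge 0. \tag{2}
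$$

The $j$-th smallest gain has density $j\binom Mj(1-e^{-x})^{j-1}e^{-(M-j+1)x}$. Its distribution function $F_j$ therefore satisfies
$$
F_j(x)\sim\binom Mjx^j\quad(x\to0),\qquad 
F_m(x)=1-m\binom Mm\sum_l c_l\frac{e^{-(M-m+l+1)x}}{M-m+l+1}. \tag{3}
$$

## III. Uplink NOMA Offloading

In this section, users $m$ and $n$ offload to a single server with transmit SNRs $\rho_m,\rho_n>0$. Put $\eta=\rho_n/\rho_m$.

### A. Offloading Latency

User $m$ needs time $T_m=N/\log(1+\rho_mX)$ to send $N$ bits. User $n$, decoded first, can transmit during this time at rate $R_n=\log\big(1+\frac{\rho_nY}{1+\rho_mX}\big)$. Hence
$$
\mathrm P_n\triangleq\mathrm P(R_nT_m\ge N)=\mathrm P\big(Y\ge q(X)\big),\qquad q(x)=\frac{x+\rho_mx^2}{\eta}. \tag{4}
$$
Define
$$
x_0=\frac{\max\{0,\eta-1\}}{\rho_m},\qquad a=\frac{k\rho_m}{\eta},\qquad \lambda=p+1+\frac k\eta,\qquad b=\lambda+l .
$$
For $x>0$, these parameters satisfy
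$$
q(x)<x\iff x<x_0,\qquad\qquad (p+1)x+kq(x)=\lambda x+ax^2. \tag{5}
$$

**Lemma 1.** *For all $\rho_m,\rho_n>0$,*
$$
\mathrm P_n=F_m(x_0)+c_{mn}\sum_p\frac{c_p}{k}\sum_l c_l\,\frac{\sqrt\pi\,e^{b^2/(4a)}}{2\sqrt a}\operatorname{erfc}\Big(\sqrt a\,x_0+\frac{b}{2\sqrt a}\Big). \tag{6}
$$

*Proof:* See Appendix A. ∎

The next lemma is the main result. Its proof does not use Lemma 1.

**Lemma 2.** *Fix $\eta>0$ and put $\sigma=\lambda+\frac{m-1}2$. As $\rho_m\to\infty$,*
$$
\mathrm P_n=\Big(\frac{\eta}{\rho_m}\Big)^{\frac m2}\sum_p\frac{c_{mn}c_p}{k^{\frac m2+1}}
\left[\frac{\Gamma(\frac m2)}{2}-\frac{\sigma\,\Gamma(\frac{m+1}2)}{2\sqrt a}\right]+O\big(\rho_m^{-\frac m2-1}\big). \tag{7}
$$
*The leading coefficient is positive, so $\mathrm P_n$ has exact order $\rho_m^{-m/2}$.*

*Proof:* See Appendix B. ∎

**Lemma 3.** *Fix $\eta>0$. As $\rho_m\downarrow0$, $\mathrm P_n$ increases to $\mathrm P(\eta Y>X)$. This limit is $1$ if $\eta\ge1$. If $\eta<1$, it is*
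$$
c_{mn}\sum_p\sum_l\frac{c_pc_l}{kb}<1. \tag{8}
$$

*Proof:* See Appendix C. ∎

**Corollary 1.** *If $\rho_m$ is fixed and $\rho_n\to\infty$, then $\mathrm P_n\to1$.*

*Proof:* By (4), $\mathrm P_n$ is the probability that the finite random variable $(X+\rho_mX^2)/Y$ is at most $\eta$, and $\eta\to\infty$. ∎

*Remark 1:* The bracket in (7) equals the quantity $\tilde Q_1-\tilde Q_2$ of [1, Lemma 2]. To translate the notation, let $G_j=\frac12\Gamma(\frac j2)$, so that
$$
G_j=\frac{\sqrt\pi\,(j-1)!}{(\frac{j-1}2)!\,2^j}\quad(j\text{ odd}),\qquad 
G_j=\frac{(j-1)!}{(j-1)!!\,2^{j/2}}\quad(j\text{ even}).
$$
The definitions in [1] then read
$$
(\tilde Q_1,\tilde Q_2)=
\begin{cases}
(G_m,\ \mu_mG_{m+1}/\sqrt a), & m\text{ odd},\\
(\mu_mG_{m+1}/\sqrt a,\ -G_m), & m\text{ even},
\end{cases}
$$
where $\mu_m=\sum_lc_ll^m+(-1)^{m-1}m!\,\lambda$. Comparing the coefficients of $x^m$ in $\sum_lc_le^{-lx}=(1-e^{-x})^{m-1}$ gives $\frac{(-1)^m}{m!}\sum_lc_ll^m=-\frac{m-1}2$. Thus $\mu_m=(-1)^{m-1}m!\,\sigma$, and $\mu_m/m!=\pm\sigma$.

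In the display above, $\mu_m$ is to be read in the normalization $\mu_m/m!$, since $G_{m+1}$ already contains the factor $m!$. Written out, the two entries of [1] involving $\mu_m$ are
$$
\frac{\mu_m}{m!!\,2^{\frac{m+1}2}\sqrt a}=\frac{\sigma G_{m+1}}{\sqrt a}\quad(m\text{ odd}),\qquad
\frac{\sqrt\pi\,\mu_m}{(\frac m2)!\,2^{m+1}\sqrt a}=-\frac{\sigma G_{m+1}}{\sqrt a}\quad(m\text{ even}).
$$
For both parities, $\tilde Q_1-\tilde Q_2=G_m-\sigma G_{m+1}/\sqrt a$, as claimed.

*Remark 2:* Lemma 1 of [1] has $x_0$ where (6) has $\sqrt a\,x_0$, which matters when $\eta>1$. Lemma 3 of [1] asserts the limit $1$ for every $\eta$, which (8) disproves for $\eta<1$. Its proof replaces $b$ by $M-m+l+1$, and these agree only at $\eta=1$.

### B. Offloading Energy Consumption

Now user $n$ transmits at SNR $\beta\rho_n$, with $0<\beta<\frac12$, in both the shared slot and an equally long slot of its own. This costs less energy than OMA. The probability that it delivers no more data than OMA is
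$$
\tilde{\mathrm P}_n=\mathrm P\Big(\big(1+\tfrac{\beta\rho_nY}{1+\rho_mX}\big)(1+\beta\rho_nY)\le1+\rho_nY\Big).
$$
Put
$$
v=\frac{1-2\beta}{\beta^2\rho_n},\qquad \gamma=\frac{(1-\beta)\rho_m}{\beta^2\rho_n},\qquad \tilde a=\gamma k+p+l+1.
$$
Let $\kappa=v/(1-\gamma)$ if $\gamma<1$, and $\kappa=\infty$ otherwise.

**Corollary 2.** *The probability $\tilde{\mathrm P}_n$ equals*
$$
F_m(\kappa)-c_{mn}\sum_p\sum_lc_pc_l\,\frac{e^{-kv}(1-e^{-\tilde a\kappa})}{k\tilde a}. \tag{9}
$$
*Moreover:*

1. *If $\rho_n\to\infty$ with either $\rho_m$ or $\gamma<1$ fixed, then $\tilde{\mathrm P}_n=\Theta(\rho_n^{-n})$.*
2. *If $\rho_n\to\infty$ with $\gamma\ge1$ fixed, then $\tilde{\mathrm P}_n\to\mathrm P(Y\le\gamma X)$. This limit is positive for $\gamma>1$ and zero for $\gamma=1$.*
3. *If $\rho_m\to\infty$ with $\rho_n$ fixed, then $\tilde{\mathrm P}_n\to1$.*

*Proof:* Subtracting $1$ and dividing by $\rho_nY$ reduces the event to $Y\le v+\gamma X$, as in [1]. Since $v+\gamma x\ge x$ exactly when $x\le\kappa$,
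$$
\tilde{\mathrm P}_n=F_m(\kappa)-\int_0^\kappa\!\int_{v+\gamma x}^\infty f\,dy\,dx .
$$
Applying (2) and $(1-e^{-x})^{m-1}=\sum_lc_le^{-lx}$ gives (9).

For $\gamma<1$, the event contains $\{Y\le v\}$. Because $X\le Y$, it is also contained in $\{Y\le\kappa\}$. Hence $F_n(v)\le\tilde{\mathrm P}_n\le F_n(\kappa)$, and (3) proves part 1.

As $v\downarrow0$, the events decrease to $\{Y\le\gamma X\}$. This proves part 2, since $f>0$ on $0<x<y$. In part 3, $\gamma\to\infty$ and $Y/X$ is almost surely finite. ∎

*Remark 3:* Remark 5 of [1] gives the weaker bound $O(\rho_n^{-m})$ in part 1, and asserts a positive limit also at $\gamma=1$. The exponent $n$ was obtained in [5] for a related scheme with an adaptive decoding order.

## IV. Downlink NOMA Offloading

Here one user with transmit SNR $\rho$ offloads to the $m$-th and $n$-th weakest of $K$ servers. The notation of Section II applies with $K$ in place of $M$.

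In the shared slot, server $n$ receives the power fraction given by the cognitive radio policy of [2]:
$$
\alpha_n^2=\max\Big\{0,\frac{\rho X-\epsilon}{\rho X(1+\epsilon)}\Big\},
$$
where $\epsilon>0$ is the decoding threshold of server $m$. A second slot uses SNR $\tilde\beta\rho$, with $0<\tilde\beta<1$. Server $n$ receives no more data than under OMA with probability
$$
\tilde{\mathrm P}_n^D=\mathrm P\big((1+\alpha_n^2\rho Y)(1+\tilde\beta\rho Y)\le1+\rho Y\big).
$$
Put
$$
x_1=\frac\epsilon\rho,\qquad x_2=\frac{\epsilon}{\tilde\beta\rho},\qquad 
r(x)=\frac{\rho x[(1-\tilde\beta)(1+\epsilon)-1]+\epsilon}{\rho\tilde\beta(\rho x-\epsilon)}.
$$

**Lemma 4.** *For every $\rho>0$,*
$$
\tilde{\mathrm P}_n^D=F_m(x_1)+c_{mn}\sum_p\frac{c_p}k\int_{x_1}^{x_2}(1-e^{-x})^{m-1}e^{-(p+1)x}\big(e^{-kx}-e^{-kr(x)}\big)\,dx. \tag{10}
$$

*Proof:* See Appendix D. ∎

**Lemma 5.** *For every $\rho>0$, $F_m(x_1)\le\tilde{\mathrm P}_n^D\le F_m(x_2)$. Consequently, $\tilde{\mathrm P}_n^D=\Theta(\rho^{-m})$ as $\rho\to\infty$.*

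*Proof:* See Appendix D. ∎

*Remark 4:* Lemma 4 of [1] is (10) with each integral replaced by its Chebyshev–Gauss sum. That sum is the midpoint rule in $\theta$ after the substitution $x=\frac{x_1+x_2}2+\frac{x_2-x_1}2\cos\theta$. It converges because the integrand is bounded and continuous on $(x_1,x_2]$.

## V. Numerical Example and Discussion

The case $M=n=2$, $m=1$ can be checked by hand. Here (7) becomes
$$
\mathrm P_n=\sqrt{\frac{\pi\eta}{\rho_m}}-\frac{1+\eta}{\rho_m}+O(\rho_m^{-3/2}).
$$
For $\eta=2$ and $\rho_m=200$, the two terms give $0.1622$, and the exact formula (6) gives $0.1632$. The formula printed in [1] gives $0.1721$.

For $\eta=\frac12$, the limit (8) is $\frac23$. This can be confirmed directly. The ratio of two independent unit exponentials exceeds $2$ with probability $\frac13$, so $\mathrm P(Y>2X)=\frac23$.

The exponent $m/2$ has a simple origin. Success typically requires $X$ to be of order $\rho_m^{-1/2}$ or less, and $F_m(x)$ is of order $x^m$. The closed form (6) hides this, because it splits $(1-e^{-x})^{m-1}$ into $m$ exponentials, none of which vanishes at the origin. The series and binomial identities in [1, Appendix C] serve to recover that zero. Appendix B keeps the factor intact.

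## VI. Conclusions

The high-SNR expansion of the NOMA-MEC offloading probability follows directly from its defining integral once the ordering constraint is dropped. One argument covers all user indices and power ratios, and it bounds the error. The low-SNR and energy asymptotics follow by comparing events, which also shows for which power ratios they hold.

## Appendix A: Proof for Lemma 1

This is the calculation of [1, Appendix A]. By (5), the event in (4) always occurs when $X<x_0$, while $q(x)\ge x$ for $x\ge x_0$. Hence (2) and (5) give
$$
\mathrm P_n=F_m(x_0)+c_{mn}\sum_p\frac{c_p}k\sum_lc_l\int_{x_0}^\infty e^{-bx-ax^2}dx .
$$
The substitution $t=\sqrt a\,x+b/(2\sqrt a)$ yields (6). ∎

## Appendix B: Proof for Lemma 2

By (4), $\mathrm P_n$ is the integral of $f$ over $\{y\ge q(x),\ y\ge x\}$. Drop the constraint $y\ge x$. By (5), the added region $\{q(x)\le y<x\}$ lies in the square $[0,x_0]^2$, where $|f|\le c_{mn}x_0^{m-1}$. The integral therefore changes by at most $c_{mn}x_0^{m+1}$, and (2) and (5) give
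$$
\mathrm P_n=c_{mn}\sum_p\frac{c_p}k\int_0^\infty(1-e^{-x})^{m-1}e^{-\lambda x}\,e^{-ax^2}dx+O(\rho_m^{-m-1}). \tag{11}
$$

The constant $\lambda>0$ does not depend on $\rho_m$. Uniformly for $x\ge0$,
$$
(1-e^{-x})^{m-1}e^{-\lambda x}=x^{m-1}-\sigma x^m+O(x^{m+1}). \tag{12}
$$
For $x\le1$ this is Taylor's theorem. For $x\ge1$ it holds because every term is $O(x^{m+1})$.

Insert (12) into (11) and use
$$
\int_0^\infty x^{j-1}e^{-ax^2}dx=\frac{\Gamma(j/2)}{2a^{j/2}},\qquad j=m,\ m+1,\ m+2.
$$
Since $a=k\rho_m/\eta$, the result is (7).

Finally, the Gamma integral and the binomial theorem show that the leading sum is positive:
$$
\Gamma\big(\tfrac m2+1\big)\sum_p\frac{c_p}{k^{\frac m2+1}}
=\int_0^\infty u^{\frac m2}e^{-(M-n+1)u}(1-e^{-u})^{n-1-m}du>0. \qquad ∎
$$

## Appendix C: Proof for Lemma 3

The event in (4) is $\{\eta Y-X\ge\rho_mX^2\}$, and $0<X<Y$ almost surely. As $\rho_m\downarrow0$, these events increase to $\{\eta Y>X\}$, which has probability one if $\eta\ge1$.

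If $\eta<1$, this event omits the wedge $\{x<y<x/\eta\}$, on which $f>0$. Its probability is therefore less than one. Integrating (2) over $x>0$ with $z=x/\eta$ gives the value in (8). ∎

## Appendix D: Proof for Lemmas 4 and 5

The event defining $\tilde{\mathrm P}_n^D$ simplifies to $\alpha_n^2(1+\tilde\beta\rho Y)\le1-\tilde\beta$. It always occurs when $X\le x_1$, since then $\alpha_n=0$. When $X>x_1$, it is equivalent to $Y\le r(X)$.

The following factorization, whose roots were noted in [1, Appendix E], is verified by multiplying out:
$$
r(x)-x=\frac{(\epsilon-\tilde\beta\rho x)(1+\rho x)}{\rho\tilde\beta(\rho x-\epsilon)}.
$$
Thus, for $x>x_1$, $r(x)\ge x$ holds exactly when $x\le x_2$. Since $Y\ge X$, the event is the disjoint union
$$
\{X\le x_1\}\ \cup\ \{x_1<X\le x_2,\ X\le Y\le r(X)\}.
$$
Applying (2) with $z=x$ and $z=r(x)$ gives (10). The union contains $\{X\le x_1\}$ and is contained in $\{X\le x_2\}$. Together with (3), this proves Lemma 5. ∎
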